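\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defn}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\QED}{\hfill\rule{6pt}{6pt}\medskip}
\newcommand{\Pf}{\noindent{\bf Proof: }}
\newcommand{\Rem}{\noindent{\bf Remark: }}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Stability of Large Flocks with Unequal Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A leader is followed by $N$ damped agents on the line. Agent $k$ gives weight $1-\rho_k$ to its neighbor in front and weight $\rho_k$ to its neighbor behind. If the weights are all equal, oscillations of the leader are known to be amplified exponentially in $N$, unless $\rho_k=\frac12$, when the amplification is linear. We allow the weights to differ. We prove that \emph{no} choice of weights does better than linear growth. We also show that, for independent random weights, symmetry is not needed to avoid exponential growth, not even on average. Put $\sigma=\rho/(1-\rho)$. A flock biased towards the front ($\E\log\sigma<0$) amplifies exponentially for all gains if $\E\sqrt\sigma<1$. If $\E\sqrt\sigma>1$ and the weights have a bounded density, it is stable above a finite critical damping. The amplification is then of order $N^{1/(2\alpha)}$, where $\E\sigma^\alpha=1$, and we find its limit law.
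\end{abstract}

\section{Introduction}

Consider a line of cars, each of which sets its acceleration from the relative positions and velocities of its two neighbors. The first car, the \emph{leader}, moves as it pleases. A small perturbation of its motion may have become very large by the time it reaches the last car. We ask how this amplification depends on the number $N$ of followers when the feedback gains are held fixed.

Veerman \cite{V} answered this for identical agents, which give weight $1-\rho$ to the car in front and $\rho$ to the car behind. The amplification is exponential in $N$ if $\rho\ne\frac12$, and linear if $\rho=\frac12$ (see also \cite{VSO,VST,TVS}). He suggested that linear growth is the best one can hope for. Real agents are not identical, and a designer may choose to make them different. So there are two natural questions. Can unequal weights beat linear growth? And must a flock with unequal weights be balanced in order to escape exponential growth?

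The answer to both is no. We prove a lower bound $cN$ that holds for all weights (Theorem \ref{theo:linear}). For independent, identically distributed weights we find four regimes (Theorem \ref{theo:main}). Three of them extend the cases $\rho>\frac12$, $\rho=\frac12$ and $\rho<\frac12$. The fourth has no counterpart among identical agents. In it the flock is biased towards the front, and yet disorder reduces the growth to a power of $N$ (Theorem \ref{theo:law}).

The closest earlier result is due to Herman, Martinec, Hur\'ak and \v Sebek \cite{HMHS}. They allow unequal weights and general controllers, and prove exponential growth when the spectrum of the reduced Laplacian stays away from zero. This holds if $\sup\rho_k<\frac12$. They also ask whether varying the asymmetry can counteract the instability. Our fourth regime shows that it can, once some weights exceed $\frac12$. Symmetry of the positional coupling is shown to be necessary for string stability of identical agents in \cite{MHS}. For periodic arrangements of distinct agents, Lyons and Veerman \cite{LV} obtain the necessary condition that the products of the forward and of the backward weights agree. In our fourth regime the ratio of these products is exponential in $N$. One can also improve performance by leaving our class of models, using different weights for positions and velocities \cite{HB} or different controller dynamics for different agents \cite{Pa}.

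Several ideas are borrowed. The product formula for the frequency response is in \cite{HMHS}. Sensitivity integrals were applied to vehicle strings in \cite{SPH,MB}. The exponent $\alpha$ comes from the theory of random walks in a random environment \cite{KKS}, where the depths of the deepest traps are known to have a Poisson limit \cite{DG,PS}. The corresponding power law for the density of states is familiar in physics \cite{BCGL}. Hurowitz and Cohen \cite{HC} derived from it a factor $\cot\pi\alpha$, and hence a threshold at $\alpha=\frac12$, for the appearance of complex relaxation rates on a disordered ring. The same factor drives our fourth regime. To use it here we must control the response at all frequencies at once, resonances included.

Section \ref{sec:model} sets up the equations, and Section \ref{sec:stab} states the results. Section \ref{sec:asym} describes the spectrum. Sections \ref{sec:harm} and \ref{sec:random} treat harmonic stability for arbitrary and for random weights, and Section \ref{sec:imp} treats impulse stability. Two estimates on small eigenvalues are proved in the Appendix.

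\medskip
\noindent{\bf Notational Conventions:} The positive constants $c$ and $C$ may change from line to line. They may depend on the damping $d$ defined below, on the law of the weights if these are random, and on a fixed exponent $\theta$. Any other dependence is indicated by a subscript. We write $\log^+=\max(\log,0)$.

\section{The Model}\label{sec:model}

Let $z_k$ be the deviation of agent $k$ from its place in the formation. The orbit $z_0(t)$ of the leader is given. Fix $\rho_1,\rho_2,\ldots\in(0,1)$ and real gains $f$ and $g$. The flock with $N$ followers obeys
\begin{equation}\label{eq:model}
\begin{aligned}
\ddot z_k&=f\{z_k-(1-\rho_k)z_{k-1}-\rho_kz_{k+1}\}+g\{\dot z_k-(1-\rho_k)\dot z_{k-1}-\rho_k\dot z_{k+1}\},\quad 1\le k<N,\\
\ddot z_N&=f\{z_N-z_{N-1}\}+g\{\dot z_N-\dot z_{N-1}\}.
\end{aligned}
\end{equation}
The model of \cite{V} is the case of constant $\rho_k$. The reduced Laplacian is the $N\times N$ matrix
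\[
P=\begin{pmatrix}1&-\rho_1&&&\\ -(1-\rho_2)&1&-\rho_2&&\\ &\ddots&\ddots&\ddots&\\ &&-(1-\rho_{N-1})&1&-\rho_{N-1}\\ &&&-1&1\end{pmatrix}.
\]
It is convenient to use
\[
\sigma_k=\frac{\rho_k}{1-\rho_k},\qquad V_k=\sum_{i<k}\log\sigma_i,\qquad d=\frac{g^2}{|f|}.
\]
We call $d$ the \emph{damping}. By \emph{random weights} we mean that the $\rho_k$ are independent copies of a random variable $\rho$ with values in a compact subinterval of $(0,1)$. In that case we put $\sigma=\rho/(1-\rho)$ and $\mu=\E\log\sigma$.

\section{Stability of Flocks}\label{sec:stab}

We use the three notions of stability of \cite{V}. The flock is \emph{asymptotically stable} if all eigenvalues of (\ref{eq:model}), with $z_0=0$, have negative real part. This happens exactly when $f,g<0$ (Proposition \ref{prop:spec}), which we assume in all results below. If $z_0=e^{i\omega t}$, then $z_N$ is asymptotic to $a_N(i\omega)e^{i\omega t}$, where $a_N$ is the frequency response.

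\begin{defn}
Put $A_N=\sup_{\omega\in\mathbb R}|a_N(i\omega)|$. The flock is harmonically stable if $\limsup A_N^{1/N}\le1$.
\end{defn}

\begin{defn}
Let the followers start at rest in formation, and let $z_0(t)=t$ for $t\ge0$. Put $Z_N^{(i)}=\sup_{t>0}|\frac{d^i}{dt^i}(z_N-z_0)|$. The flock is impulse stable if $\limsup (Z_N^{(i)})^{1/N}\le1$ for $i=0,1,2$.
\end{defn}

We call the flock \emph{stable} if it has both properties, and \emph{unstable} if it has neither.

\begin{theo}\label{theo:linear}
For every $d>0$ there is a $c>0$ such that $A_N\ge cN$ for all $N$ and all weights $\rho_1,\dots,\rho_{N-1}$.
\end{theo}

Since $A_N$ grows linearly for the symmetric flock \cite{V}, the infimum of $A_N$ over all weights is of order exactly $N$.

\begin{theo}\label{theo:main}
For random weights the following statements hold almost surely.

\noindent i) If $\mu>0$, the flock is unstable for every $d$, and $\frac1N\log A_N\to\mu/2$.

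\noindent ii) If $\mu=0$, the flock is stable for every $d$.

\noindent iii) If $\mu<0$ and $\E\sqrt\sigma<1$, the flock is unstable for every $d$.

\noindent iv) Suppose that $\mu<0$, that $\E\sqrt\sigma>1$, and that $\rho$ has a bounded density. There is a nonrandom $d_c\in[0,\infty)$ such that the flock is stable if $d\ge d_c$ and unstable if $d<d_c$.
\end{theo}

Constant weights fall under i), ii) and iii), and give back the main theorem of \cite{V}. In case iv), convexity gives a unique $\alpha\in(0,\frac12)$ with $\E\sigma^\alpha=1$. Define
\begin{equation}\label{eq:kappa}
R=\sum_{i\ge1}\sigma_1\cdots\sigma_i,\qquad e_\alpha=\E\big[(1+R)^\alpha-R^\alpha\big],\qquad \kappa=\frac{2^\alpha e_\alpha^2}{\alpha\,\E[\sigma^\alpha\log\sigma]}.
\end{equation}

\begin{theo}\label{theo:law}
In case iv), let $d>d_c$. Let $\tau_1<\tau_2<\cdots$ be the points of a Poisson process of rate one on $(0,\infty)$, and put $\xi_j=(\kappa/\tau_j)^{1/\alpha}$. Then, in distribution,
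\[
\frac{A_N}{N^{1/(2\alpha)}}\longrightarrow\frac1{\sqrt d}\,\sup_{j\ge1}\ \sqrt{\xi_j}\,\prod_{i\ne j}\Big|1-\frac{\xi_i}{\xi_j}\Big|^{-1},
\]
and the limit is almost surely positive and finite.
\end{theo}

For example, let $\rho$ be uniform on $[0.1,0.85]$. Then $\mu<0$, because $\log\sigma$ is odd about $\rho=\frac12$. Also
\[
\E\sqrt\sigma=\tfrac43\Big[\arcsin\sqrt\rho-\sqrt{\rho(1-\rho)}\Big]_{0.1}^{0.85}\approx1.06 .
\]
With enough damping this flock is stable. The flock in which every agent uses the mean weight $0.475$ is unstable for every damping.

We do not decide the borderline case $\mu<0$, $\E\sqrt\sigma=1$, or case iv) without the density assumption. Proposition \ref{prop:rate} gives an implicit criterion that covers both. We characterize $d_c$ in Section \ref{sec:random}, but have no closed form for it.

\section{Asymptotic Stability}\label{sec:asym}

Put $m_k=(1+\sigma_k)e^{V_k}$ for $k<N$, and $m_N=e^{V_N}$. Let $B$ be the lower triangular matrix with entries $B_{ik}=(m_ie^{-V_k})^{1/2}$ for $k\le i$.

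\begin{prop}\label{prop:spec}
The matrix $P$ is self-adjoint for the inner product $\sum m_ku_kv_k$, and its eigenvalues lie in $(0,2]$. Their reciprocals $t_1\ge\dots\ge t_N\ge\frac12$ are the squares of the singular values of $B$. The flock is asymptotically stable if and only if $f,g<0$.
\end{prop}

\Pf With $u_0=v_0=0$, summation by parts gives
\[
\sum_km_kv_k(Pu)_k=\sum_ke^{V_k}(u_k-u_{k-1})(v_k-v_{k-1}).
\]
So $P$ is self-adjoint and positive, and Gershgorin's theorem bounds its eigenvalues by $2$. Put $\zeta_k=e^{V_k/2}(u_k-u_{k-1})$. For $v=u$ the form above is $|\zeta|^2$, while $\sum m_iu_i^2=|B\zeta|^2$. The min-max principle identifies the $t_j$. Finally, the eigenvalues of (\ref{eq:model}) are the roots of $t_j\nu^2-g\nu-f=0$. \QED

From now on we rescale time so that $f=-1$ and $g=-\sqrt d$. This leaves $A_N$ unchanged and multiplies the $Z_N^{(i)}$ by constants. We write
\[
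S=\sum_jt_j=\sum_{i,k}B_{ik}^2 .
\]
Jensen's inequality, applied to the diagonal entries, shows that any real matrix $X$ satisfies
\begin{equation}\label{eq:jensen}
\tr(X^TX)^\theta\le\sum_k|\text{column $k$ of }X|^{2\theta},\qquad 0<\theta\le1 .
\end{equation}
The squared length of column $k$ of $B$ is at most
\begin{equation}\label{eq:U}
U_k=\sum_{i\ge k}(1+\sigma_i)\sigma_k\cdots\sigma_{i-1}=1+2\sum_{i\ge k}\sigma_k\cdots\sigma_i .
\end{equation}

\begin{lem}\label{lem:moment}
Let the weights be random, and let $\theta\in(0,1]$ satisfy $\E\sigma^\theta<1$. Then $\E U_1^\theta<\infty$, and almost surely $\sum_jt_j^\theta=O(N)$.
\end{lem}

\Pf The first claim follows from the subadditivity of $u\mapsto u^\theta$. The second follows from (\ref{eq:jensen}) and the ergodic theorem. \QED

\section{Harmonic Stability: Arbitrary Weights}\label{sec:harm}

Put $x=\nu^2/(1+\sqrt d\,\nu)$. The responses $a=(a_1,\dots,a_N)^T$ to $z_0=e^{\nu t}$ solve $(P+x)a=P\mathbf 1$, where $\mathbf 1=(1,\dots,1)^T$. Only the first entry of $P\mathbf 1$ is nonzero. Cramer's rule, together with $a=\mathbf 1$ at $x=0$, gives
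\begin{equation}\label{eq:prod}
a_N=\frac{\prod_{k<N}(1-\rho_k)}{\det(P+x)}=\prod_{j=1}^N\frac1{1+xt_j}.
\end{equation}
In particular $A_N\ge1$. By conjugation it suffices to consider $\nu=i\omega$ with $\omega>0$. With $w=\omega^2$ we have
\begin{equation}\label{eq:factor}
|1+xt|^2=\frac{(1-wt)^2+dw}{1+dw}.
\end{equation}
Fix $\omega_0$ so that $|x|\ge8$ for $\omega\ge\omega_0$. When $|x|\ge 8$, every factor in (\ref{eq:prod}) has modulus at most $\frac13$.

\begin{prop}\label{prop:basic}
For all weights,
\[
A_N^2\ge1+\frac Sd\qquad\text{and}\qquad\int_0^\infty\log^+|a_N(i\omega)|\,\frac{d\omega}{\omega^2}\ge cN .
\]
\end{prop}

\Pf Take $w=1/t_1$ in (\ref{eq:factor}). Then $|1+xt_1|^{-2}=1+t_1/d$, and $|1+xt_j|^2\le1-t_j/(t_1+d)$ for $j\ge2$. Hence
\[
|a_N|^2\ge\Big(1+\frac{t_1}d\Big)\Big(1+\frac{S-t_1}{t_1+d}\Big)=1+\frac Sd .
\]

For the second bound put $z=1/\nu$. Then $(1+xt)^{-1}=(z^2+\sqrt d\,z)/(z^2+\sqrt d\,z+t)$. Both quadratics have their roots in the closed left half plane, with sum $-\sqrt d$. For any complex $b$, as $r\to\infty$,
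\[
\int_{-r}^r\log|iu-b|\,du=2r\log r-2r+\pi|\re b|+o(1).
\]
It follows that $\int_0^\infty\log|a_N(i\omega)|\,\omega^{-2}d\omega=0$. The range $\omega\ge\omega_0$ contributes at most $-N\log3/\omega_0$ to this integral. \QED

\noindent{\bf Proof of Theorem \ref{theo:linear}:} Put $M=\max(A_N,N^{2/3})$. We show that the integral in Proposition \ref{prop:basic} is at most $CM$. This proves the theorem for large $N$, and $A_N\ge1$ takes care of the remaining $N$.

We use the variable $X=M^2\omega^2$, and define
\[
\Lambda_j=M^2/t_j,\qquad q(X)=\prod_j|1-X/\Lambda_j|,\qquad \Delta(X)=\min_j|X-\Lambda_j| .
\]
Proposition \ref{prop:basic} gives $\sum1/\Lambda_j\le d$. We claim that for all $X>0$,
\begin{equation}\label{eq:claim}
\log|a_N|\le C+4\log(1+X)+2\log\big(1+1/\Delta(X)\big).
\end{equation}
If $X>M^{1/4}$, or if $\Delta(X)<X^2/M$, this follows from $|a_N|\le M$. It remains to consider $X$ in the set
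\[
G=\{Y\in[0,M^{1/4}]:\ \Delta(Y)\ge Y^2/M\}.
\]

Let $Y\in G$ be positive and put $w=Y/M^2$, so that $Nw\le1$. By (\ref{eq:factor}),
\begin{equation}\label{eq:compare}
|a_N|^{-2}(1+dw)^N=q(Y)^2\prod_j\Big(1+\frac{dw}{(1-Y/\Lambda_j)^2}\Big).
\end{equation}
If $\Lambda_j>2Y$, then $(1-Y/\Lambda_j)^{-2}\le4$. There are at most $2dY$ other indices, and for those $(1-Y/\Lambda_j)^{-2}\le4M^2/Y^2$. So the product in (\ref{eq:compare}) lies between $1$ and $\exp(4d+8d^2)$. Thus on $G$ we have $c\le q\,|a_N|\le C$, and in particular $q\ge c/M$.

Let $J$ be the connected component of $G$ that contains $X$. It lies between two consecutive roots $\Lambda_-<\Lambda_+$ of $q$. On $J$ consider
\[
H(Y)=\log q(Y)+\log\Big(1+\frac1{Y-\Lambda_-}\Big)+\log\Big(1+\frac1{\Lambda_+-Y}\Big)+4\log(1+Y),
\]
omitting a term if the corresponding root does not exist. The two denominators cancel against factors of $q$. So $H$ is a sum of logarithms of positive affine functions, and is concave. An endpoint $Y$ of $J$ satisfies $Y=0$, or $Y=M^{1/4}$, or $\Delta(Y)=Y^2/M$. In each case $q\ge c/M$ (or $q(0)=1$) gives $H(Y)\ge-C$. By concavity $H(X)\ge-C$. Since $|a_N|\le C/q$, this proves (\ref{eq:claim}).

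The integral we have to bound equals $\frac M2\int_0^\infty\log^+|a_N|\,X^{-3/2}dX$. For $X\le1/(2d)$ we have $X/\Lambda_j\le\frac12$, and (\ref{eq:factor}) gives $\log|a_N|\le3dX$. For larger $X$ we use (\ref{eq:claim}) and
\[
\log(1+1/\Delta)\le\log2+\sum_j\log^+\frac1{|X-\Lambda_j|},\qquad
\int_{1/(2d)}^\infty\log^+\frac1{|X-\Lambda_j|}\,\frac{dX}{X^{3/2}}\le\frac C{\Lambda_j}.
\]
As $\sum1/\Lambda_j\le d$, the integral is at most $CM$. \QED

The next result shows that, in our model, the spectral gap assumed in \cite{HMHS} can be replaced by a moment condition.

\begin{prop}\label{prop:unstable}
If $\sum_jt_j^\theta\le bN$ for some $\theta\in(\frac12,1]$, then $\log A_N\ge c_bN$.
\end{prop}

\Pf Put $u=1/\omega$. By (\ref{eq:factor}), $\log^+|1+xt|^{-1}\le\log^+|1-t/u^2|^{-1}$. The substitution $u=\sqrt t\,v$ shows that the integral of the right side over $u>r$ is at most
\[
C\sqrt t\,\min(1,\sqrt t/r)\le Ct^\theta r^{1-2\theta}.
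\]
So Proposition \ref{prop:basic} yields $cN\le r\log A_N+Cr^{1-2\theta}bN$. Now take $r$ large. \QED

\section{Harmonic Stability: Random Weights}\label{sec:random}

Here we parametrize the frequencies by $y=-\re x=w/(1+dw)\in(0,1/d)$. Then
\begin{equation}\label{eq:curve}
x=x_d(y)=-y+i\delta,\qquad \delta=y^{3/2}\sqrt{\frac d{1-dy}}\ \ge\ \sqrt d\,y^{3/2}.
\end{equation}
From $|1+xt|^2=(1-yt)^2+t^2\delta^2$ we get
\begin{equation}\label{eq:onefactor}
|1+xt|^{-1}\le e^{2yt}\quad\text{if }yt\le\tfrac12,\qquad\qquad |1+xt|^{-1}\le\frac2{\sqrt{dy}}\quad\text{if }yt>\tfrac12 .
\end{equation}

\begin{prop}\label{prop:nonneg}
If $\mu\ge0$, then $\frac1N\log A_N\to\mu/2$ almost surely.
\end{prop}

\Pf Let $H_N$ and $H_N'$ be the maxima of $V_i-V_k$ and of $V_k-V_i$ over $k\le i\le N$. By the law of large numbers, $V_N$ and $H_N$ are $\mu N+o(N)$, and $H_N'=o(N)$. We have $e^{H_N}\le S\le CN^2e^{H_N}$, so Proposition \ref{prop:basic} gives the lower bound.

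For the upper bound, note that $a_N=(1-\rho_1)[(P+x)^{-1}]_{N1}$ when $N\ge2$. Since $P$ is self-adjoint,
\begin{equation}\label{eq:resolvent}
|a_N|\le(1-\rho_1)\sqrt{m_1/m_N}\ \delta^{-1}\le Ce^{-V_N/2}y^{-3/2}.
\end{equation}
Let $\mu=0$. If $y\le1/(2S)$, then $|a_N|\le e$ by (\ref{eq:onefactor}). For the other $y$ we use (\ref{eq:resolvent}). Altogether
\begin{equation}\label{eq:sinai}
\tfrac12H_N-C\le\log A_N\le\tfrac32H_N+\tfrac12H_N'+C\log(N+1),
\end{equation}
and the right side is $o(N)$.

Let $\mu>0$. For $y\ge e^{-\mu N/2}$, (\ref{eq:resolvent}) gives $|a_N|\le e^{\mu N/4+o(N)}$. The matrix $B$ differs from the rank one matrix $\big((m_ie^{-V_k})^{1/2}\big)_{i,k}$ only above the diagonal. Hence $S-t_1\le CN^2e^{H_N'}=e^{o(N)}$. For $y<e^{-\mu N/2}$ and $N$ large, (\ref{eq:onefactor}) therefore bounds the product of the factors with $j\ge2$ by $2$. It bounds the first factor by $C\sqrt{t_1}\le e^{\mu N/2+o(N)}$. \QED

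\Rem If $\mu=0$ and $\rho$ is not constant, (\ref{eq:sinai}) and Donsker's theorem show that $\log A_N$ is of order $\sqrt N$ in probability. Such a flock is stable, but its amplification exceeds every power of $N$.

\medskip
Now let $\mu<0$. By the ergodic theorem, $\frac1N\tr P^k$ converges almost surely for every $k$. So the empirical distribution of the eigenvalues of $P$ tends to a nonrandom probability measure $\mathcal N$ on $[0,2]$. By (\ref{eq:prod}), almost surely and locally uniformly for $x\notin[-2,0]$,
\begin{equation}\label{eq:gamma}
-\frac1N\log|a_N|\longrightarrow\gamma(x):=\int\log|\lambda+x|\,d\mathcal N(\lambda)-\E\log(1-\rho).
\end{equation}

\begin{prop}\label{prop:rate}
If $\mu<0$, then almost surely
\[
\frac1N\log A_N\longrightarrow\Gamma(d):=\max\Big\{0,\ \sup_{0<y<1/d}-\gamma(x_d(y))\Big\}.
\]
If $\E\sqrt\sigma<1$, then $\Gamma(d)>0$ for all $d$.
\end{prop}

\Pf The lower bound follows from (\ref{eq:gamma}) and $A_N\ge1$. Choose $\theta\in(0,1]$ with $\E\sigma^\theta<1$. For small $y$, (\ref{eq:onefactor}) gives
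\[
\log|a_N|\le Cy^\theta\log(1/y)\sum_jt_j^\theta .
\]
By Lemma \ref{lem:moment}, the frequencies $y\le y_0$ thus contribute arbitrarily little to $\limsup\frac1N\log A_N$ if $y_0$ is small. Where $|x|\ge8$ we have $|a_N|\le1$. On the rest of the curve (\ref{eq:gamma}) holds uniformly. This proves the upper bound.

If $\E\sqrt\sigma<1$, we may take $\theta>\frac12$ and apply Proposition \ref{prop:unstable}. \QED

We turn to case iv). The key estimate, Lemma \ref{lem:low} in the Appendix, says that low frequencies are then \emph{attenuated} along the flock.

\begin{prop}\label{prop:dc}
In case iv) there is a $d_c\in[0,\infty)$ such that $\Gamma(d)=0$ if and only if $d\ge d_c$. If $d>d_c$, then $\gamma(x_d(y))>0$ for all $y\in(0,1/d)$.
\end{prop}

\Pf By (\ref{eq:gamma}), $\gamma(-y+i\delta)$ is strictly increasing in $\delta>0$. By (\ref{eq:curve}), $\delta$ is strictly increasing in $d$ for fixed $y$. So if $\Gamma(d)=0$, then $\gamma>0$ on the whole curve $x_{d'}$ for every $d'>d$. By continuity of $\gamma$, the set $\{d:\Gamma(d)=0\}$ is closed in $(0,\infty)$. It remains to show that this set is not empty.

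Apply Lemma \ref{lem:low} with $d=1$ and $\varepsilon=\frac12$, and let $N\to\infty$. This gives a $y_0\in(0,1)$ such that $\gamma(x_1(y))\ge cy^\alpha$ for $y\le y_0$. If $d=1/y_0$, every point $x_d(y)$ has $y<y_0$ and lies above $x_1(y)$. Hence $\Gamma(1/y_0)=0$. \QED

\Rem An arbitrarily small fraction of the agents can produce case iv). Fix $\rho_0<\frac12$. Let $\rho$ be close to $\rho_0$ with probability $1-\epsilon$, and let $\sigma$ be close to $4/\epsilon^2$ with probability $\epsilon$, with a bounded density. For small $\epsilon$ we have $\mu<0$ and $\E\sqrt\sigma>1$. In this example $d_c>0$. Indeed, the average of $\gamma(-y)$ for the arcsine law on $[0,2]$ is $-\E\log(2(1-\rho))<0$. So $\gamma(-y)<0$ for some $y\in(0,2)$, and $\gamma(x_d(y))$ decreases to $\gamma(-y)$ as $d\to0$.

\medskip
\noindent{\bf Proof of Theorem \ref{theo:law}:} Put $T=N^{1/\alpha}$ and apply Lemma \ref{lem:traps}, in which now $K=1$. The $W_b$ are independent. So by part ii) the points $W_b/T$ converge to a Poisson process with on average $\kappa v^{-\alpha}$ points above $v$, that is, to $\{\xi_j\}$. By part i), and because $\Prob(D>0)\to0$, the same is true of the points $t_j/T$.

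The same lemma, applied at scale $t$, gives $\E n(t)\le CNt^{-\alpha}$ for $0<t\le T$. (For bounded $t$ this is trivial.) Therefore
\[
\E\sum_{t_j\le\eta T}\frac{t_j}T\le\frac1T\int_0^{\eta T}\E n(t)\,dt\le C\eta^{1-\alpha},\qquad 0<\eta\le1 .
\]
So the sequence $(t_j/T)_j$, padded with zeros, converges in distribution in $\ell^1$ to $(\xi_j)_j$.

Fix $Q>0$ and let $A_N^Q$ be the supremum of $|a_N|$ over $y=v/T$ with $0<v\le Q$. To find its limit law we may assume, by Skorokhod's representation, that the $\ell^1$ convergence is almost sure. The points $1/\xi_j$ are distinct and different from $Q$, and finitely many lie below $Q$. Outside small neighborhoods of these points, $|a_N|$ stays bounded. Near $v=1/\xi_j$, the product of the moduli of the factors with $i\ne j$ converges uniformly to $\prod_{i\ne j}|1-v\xi_i|^{-1}$. The $j$-th factor has modulus $((1-yt_j)^2+t_j^2\delta^2)^{-1/2}$. Its maximum is $(1+o(1))\sqrt{t_j/d}$, and it is bounded when $v$ stays away from $1/\xi_j$. Hence, in distribution,
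\begin{equation}\label{eq:AQ}
\frac{A_N^Q}{\sqrt T}\longrightarrow\frac1{\sqrt d}\max_{j:\,\xi_j>1/Q}\sqrt{\xi_j}\prod_{i\ne j}\Big|1-\frac{\xi_i}{\xi_j}\Big|^{-1},
\end{equation}
where an empty maximum is $0$.

Given $\varepsilon>0$, take $y_0$ and $K_0$ from Lemma \ref{lem:low}, and let $Q^\alpha\ge K_0$. With probability at least $1-\varepsilon$ we have $|a_N|\le2\sqrt{T/(dQ)}$ for $Q/T\le y\le y_0$. Since $d>d_c$, Proposition \ref{prop:dc} and (\ref{eq:gamma}) show that almost surely $|a_N|\le1$ for all $y\ge y_0$ once $N$ is large. Thus
\[
\limsup_{N\to\infty}\ \Prob\Big(\frac{A_N-A_N^Q}{\sqrt T}>\frac2{\sqrt{dQ}}\Big)\le\varepsilon .
\]
In particular $A_N/\sqrt T$ is tight. The right side of (\ref{eq:AQ}) increases with $Q$, so its limit is finite almost surely. Letting $Q\to\infty$ and $\varepsilon\to0$ completes the proof. \QED

\section{Impulse Stability}\label{sec:imp}

\begin{prop}\label{prop:imp}
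For all weights and all $N\ge2$ we have $Z_N^{(i)}\le CA_N^2$ for $i=0,1,2$. For random weights, if $\lim\frac1N\log A_N>0$, then $Z_N^{(0)}$ grows exponentially almost surely.
\end{prop}

\Pf The functions $z_N-z_0$ and $\ddot z_N$ decay exponentially in $t$. Their Laplace transforms are $(a_N-1)/\nu^2$ and $a_N$. By (\ref{eq:prod}), $|a_N|\le C\omega^{-2}$ for $\omega\ge\omega_0$, and $|a_N-1|\le CS\omega^2$ for $\omega^2\le1/(2S)$. Elsewhere we use $|a_N|\le A_N$. Fourier inversion and Proposition \ref{prop:basic} give
\[
Z_N^{(2)}\le CA_N,\qquad Z_N^{(0)}\le CA_N\sqrt S\le CA_N^2 .
\]
Landau's inequality $(Z_N^{(1)})^2\le4Z_N^{(0)}Z_N^{(2)}$ completes the first claim.

For the second claim, the Laplace transform gives
\[
|a_N(\nu)-1|\le\frac{|\nu|^2}{\re\nu}\,Z_N^{(0)},\qquad\re\nu>0 .
\]
If $\mu>0$, take $\nu=t_1^{-1/2}$. Then $xt_1\ge c$ and $0<a_N\le1/(1+c)$. So $Z_N^{(0)}\ge c\sqrt{t_1}\ge ce^{V_N/2}$. Otherwise $\mu<0$ and $\Gamma(d)>0$, so that $\gamma(x)<0$ for some $\nu=i\omega$. By continuity this persists for a nearby $\nu$ with $\re\nu>0$. At that $\nu$, (\ref{eq:gamma}) shows that $|a_N|$ grows exponentially. \QED

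Propositions \ref{prop:nonneg}, \ref{prop:rate}, \ref{prop:dc} and \ref{prop:imp} together prove Theorem \ref{theo:main}.

\section{Appendix: Technical Results}

Throughout this section we are in case iv). Thus $\sigma$ has a bounded density and lies in a compact subinterval of $(0,\infty)$, and $\E\sigma^\alpha=1$ with $\alpha\in(0,\frac12)$. We put $\beta=\alpha/64$ and $n(t)=\#\{j:t_j>t\}$.

We use the following case of the theorem of Kesten \cite{Ke} and Goldie \cite{Go}. If $\sigma>0$ is bounded, $\log\sigma$ is non-arithmetic, and $\E\sigma^\alpha=1$, then the variable $R$ of (\ref{eq:kappa}) satisfies
\[
u^\alpha\,\Prob(R>u)\longrightarrow\frac{e_\alpha}{\alpha\,\E[\sigma^\alpha\log\sigma]}\qquad(u\to\infty).
\]
Since $U_1=1+2R$, this gives
\begin{equation}\label{eq:tail}
u^\alpha\,\Prob(U_1>u)\longrightarrow\kappa/e_\alpha .
\end{equation}

The first lemma compares the $t_j$ of size about $T$ with independent random variables.

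\begin{lem}\label{lem:traps}
Let $T$ be large and $N\ge T^{\alpha/2}$, and put $K=NT^{-\alpha}$. There are independent, identically distributed variables $W_1,\dots,W_{N'}$ and an integer valued variable $D\ge0$ with the following properties. Here $n^*(t)=\#\{b:W_b>t\}$.

\noindent i) $\E D\le CKT^{-\beta}$, and for all $t\ge T^{1-\beta}$,
\[
n^*\big(t(1+T^{-\beta})\big)-D\le n(t)\le n^*\big(t(1-T^{-\beta})\big)+D .
\]
\noindent ii) $N'\,\Prob(W_1>vT)=(\kappa+o(1))Kv^{-\alpha}$ as $T\to\infty$, uniformly in $N$ and for $v$ in compact subsets of $(0,\infty)$.

\noindent iii) $N'\,\Prob(W_1\in I)\le CKr$ for every interval $I\subset[T/4,4T]$ of length $rT$.
\end{lem}

\Pf \emph{Construction.} Put $\ell=\lceil T^{\alpha/4}\rceil$, $p=\lceil T^{\alpha/8}\rceil$ and $\theta=31\alpha/32$. Note that $\E\sigma^\theta<1$. Cut the first $N'\ell$ indices into $N'=\lfloor(N-1)/\ell\rfloor$ blocks of length $\ell$. We describe the first block; the others are treated by translation. Let
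\[
L_0=0,\qquad L_j=\sigma_j(1+L_{j-1})=\sum_{k\le j}\sigma_k\cdots\sigma_j .
\]
Let $J$ be the first $j$ with $L_j>\sqrt T$, or $\ell-p$ if that is smaller. Then $J$ is a stopping time, and $c\le L_J\le C\sqrt T$. Define
\[
W_1=L_JU',\qquad U'=\sum_{i=J+1}^{J+p}(1+\sigma_i)\sigma_{J+1}\cdots\sigma_{i-1}.
\]
The variable $U'$ is independent of $L_J$. It has the law of $U^{(p)}$, the sum of the first $p$ terms of the first series for $U_1$ in (\ref{eq:U}). Each $W_b$ depends only on the weights in its own block.

Because $\E\sigma^\alpha=1$, optional stopping gives
\[
\E L_J^\alpha=\E\sum_{0\le j<J}\big((1+L_j)^\alpha-L_j^\alpha\big).
\]
Each summand lies in $[0,1]$. So $\E L_J^\alpha\le\ell$, and $\Prob(J<\ell-p)\le\ell T^{-\alpha/2}\to0$. Moreover $L_j$ has the law of the $j$-th partial sum of $R$. It follows that
\begin{equation}\label{eq:LJ}
\E L_J^\alpha=(e_\alpha+o(1))\,\ell,\qquad\E(\ell-J)\le p+\ell^2T^{-\alpha/2}\le Cp .
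\end{equation}

\emph{Proof of i).} We split the entries of $B$ among three matrices, $B=B_0+B_1+B_2$.

In each block, $B_0$ receives the entries with $k\le J<i\le J+p$. These form a rank one rectangle of squared norm $W_b$. Different rectangles share no row or column. So the nonzero singular values of $B_0$ are the $\sqrt{W_b}$.

In each block, $B_1$ receives the entries with $k\le i\le J$. The sum of their squares is $\sum_{i\le J}(1+\sigma_i)(1+L_{i-1})\le C\ell\sqrt T$. As $B_1$ is block diagonal, $\|B_1\|^2\le CT^{5/8}$.

The matrix $B_2$ receives all other entries, and we estimate its columns. A column $k$ with $J<k\le\ell$ has squared length at most $U_k$, which is independent of the event $\{J<k\}$. A column $k\le J$ has squared length at most $L_J\sigma_{J+1}\cdots\sigma_{J+p}U_{J+p+1}$. There are at most $\ell$ columns after the last block. So (\ref{eq:jensen}), Lemma \ref{lem:moment} and (\ref{eq:LJ}) give
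\[
\E\tr(B_2^TB_2)^\theta\le CN'\big(p+\ell\,T^{\theta/2}(\E\sigma^\theta)^p\big)+C\ell\le CNT^{-\alpha/8}.
\]

Let $D$ be the number of singular values of $B_2$ that exceed $s=T^{1/2-2\beta}$. Then
\[
\E D\le CNT^{-\alpha/8}s^{-2\theta}\le CKT^{-\alpha/16}.
\]
For large $T$ we have $\|B_1\|\le s$. So $B-B_0$ is the sum of a matrix of rank $D$ and a matrix of norm at most $2s$. Weyl's inequalities for singular values give
\[
n^*\big((\sqrt t+2s)^2\big)-D\le n(t)\le n^*\big((\sqrt t-2s)^2\big)+D .
\]
For $t\ge T^{1-\beta}$ we have $2s/\sqrt t\le2T^{-3\beta/2}$, and i) follows.

\emph{Proof of ii).} We have $U_1-U^{(p)}=\sigma_1\cdots\sigma_pU_{p+1}$. The probability that this exceeds $1$ is at most $C(\E\sigma^\theta)^p$, which is smaller than any power of $1/T$. Hence (\ref{eq:tail}) holds with $U^{(p)}$ in place of $U_1$, uniformly over the possible values of $u=vT/L_J$. Conditioning on $L_J$ gives
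\[
\Prob(W_1>vT)=(\kappa/e_\alpha+o(1))\,(vT)^{-\alpha}\,\E L_J^\alpha .
\]
Now use (\ref{eq:LJ}) and $N'\ell/N\to1$.

\emph{Proof of iii).} Write $U^{(p)}=1+\sigma_1(1+U'')$, where $U''\le U_2$ is independent of $\sigma_1$. Let $u\ge2$ and $r>0$. The event $u\le U^{(p)}\le u(1+r)$ requires $1+U''\ge cu$. Given such a $U''$, it confines $\sigma_1$ to an interval of length at most $Cr$. By (\ref{eq:tail}) and the bound on the density, the event has probability at most $Cru^{-\alpha}$. Conditioning on $L_J$ yields $\Prob(W_1\in I)\le CrT^{-\alpha}\E L_J^\alpha\le Cr\ell T^{-\alpha}$. \QED

\begin{lem}\label{lem:low}
Fix $d>0$. There is a $c>0$ such that for every $\varepsilon>0$ there are $y_0\in(0,1/d)$ and $K_0\ge1$ with the following property. For every $N$, with probability at least $1-\varepsilon$,
\[
|a_N|\le\frac2{\sqrt{dy}}\,\exp(-cNy^\alpha)\qquad\text{for all }y\text{ with }(K_0/N)^{1/\alpha}\le y\le y_0 .
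\]
\end{lem}

\Pf We will choose constants $Q\ge4$, then $\eta\in(0,1)$, then a power of two $T_0$ and $K_0$, and finally $y_0$.

\emph{Step 1: a good event.} Let $T\ge T_0$ be a power of two with $K=NT^{-\alpha}\ge K_0$. Apply Lemma \ref{lem:traps} and consider three conditions.
\begin{itemize}
\item[(a)] $D\le KT^{-\beta/2}$.
\item[(b)] $|n(vT)-\kappa Kv^{-\alpha}|\le\eta K$ for all $v\in[1/Q,2Q]$.
\item[(c)] Every interval of length $rT$ in $[T/4,4T]$ contains at most $1+CKr^{1/12}$ of the $W_b$.
\end{itemize}
By Markov's inequality, (a) fails with probability at most $CT^{-\beta/2}$.

For (b), note that $n^*(vT)$ is binomial, with mean given by part ii) of the lemma. Apply Chebyshev's inequality at a sufficiently fine finite set of values of $v$, and use monotonicity in between. Together with (a) and part i), this gives (b) outside an event of probability $C_{Q,\eta}/K$, provided $T_0$ is large.

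For (c), divide $[T/4,4T]$ into equal cells of length comparable to $K^{-1/4}T$. By part iii) and Chebyshev's inequality, each cell contains at most $CK^{3/4}$ of the $W_b$, outside an event of probability $CK^{-1/2}$. By part iii) and independence, the probability that two of the $W_b$ in $[T/4,4T]$ are within $K^{-3}T$ of each other is at most $C/K$. Exclude both events. Then an interval of length $rT$ contains at most one point if $r<K^{-3}$. If $r\ge K^{-3}$, it contains at most $CK(r+K^{-1/4})\le CKr^{1/12}$ points. This is (c).

The failure probabilities form geometric series as $T$ runs through the powers of two. So if $T_0$ and $K_0$ are large, then with probability at least $1-\varepsilon$ conditions (a)--(c) hold for all these $T$ simultaneously. Assume this from now on.

\emph{Step 2: splitting the product.} Let $y$ be as in the statement, with $y_0\le1/T_0$. Let $T$ be the power of two with $T\le1/y<2T$. Then $K_0\le Ny^\alpha\le K\le2Ny^\alpha$. We take $y_0$ so small that $r_0=\frac12\sqrt{dy}<1/Q$. Define
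\[
\psi(v)=\mathbf 1_{(1/Q,\,Q]}(v)\,\min\big(-\log|1-v|,\ \log Q\big),\qquad
\chi(v)=\int_{r_0}^{1/Q}\mathbf 1_{\{|1-v|<r\}}\,\frac{dr}r .
\]
With $v=yt$, we always have $|1+xt|\ge|1-v|$. If $|1-v|<1/Q$, we also have $|1+xt|\ge r_0$. Hence
\begin{equation}\label{eq:split}
\log|a_N|\le2y\sum_{yt_j\le1/Q}t_j\ +\ \sum_j\psi(yt_j)\ +\ \sum_j\chi(yt_j).
\end{equation}

Condition (b) at the scales between $T_0$ and $T$ gives $n(t)\le CNt^{-\alpha}$ for $T_0\le t\le T$. So the first term in (\ref{eq:split}) is at most
\[
2y\int_0^{1/(Qy)}n(t)\,dt\le2NT_0\,y+CQ^{\alpha-1}Ny^\alpha .
\]

The function $\psi$ has bounded variation. By (b) and integration by parts, the second term is at most $(\kappa I_Q+C_Q\eta)Ny^\alpha$, where $I_Q=\int\psi(v)\,\alpha v^{-\alpha-1}dv$. By dominated convergence, as $Q\to\infty$,
\[
I_Q\longrightarrow-\alpha\int_0^\infty\log|1-v|\,v^{-\alpha-1}dv=-\,{\rm p.v.}\!\int_0^\infty\frac{v^{-\alpha}}{v-1}\,dv=-\pi\cot\pi\alpha .
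\]
This limit is negative precisely because $\alpha<\frac12$.

For the third term let $r\le1/Q$. By Lemma \ref{lem:traps} i) and condition (c), the number of $j$ with $|1-yt_j|<r$ is at most $1+CK(r+T^{-\beta})^{1/12}+2D$. Integrating against $dr/r$ and using (a), we find that the third term is at most
\[
\log(1/r_0)+CKQ^{-1/12}+CKT^{-\beta/12}\log T .
\]

\emph{Step 3: conclusion.} Adding the three bounds gives
\[
\log|a_N|\le\log\frac2{\sqrt{dy}}+Ny^\alpha\Big(\kappa I_Q+CQ^{-1/12}+C_Q\eta+2T_0\,y^{1-\alpha}+Cy^{\beta/12}\log\frac1y\Big).
\]
Choose $Q$ and then $\eta$ so that the first three terms in the bracket add up to at most $-\frac12\kappa\pi\cot\pi\alpha$. These choices do not depend on $\varepsilon$. Next choose $T_0$ and $K_0$ as in Step 1. Finally choose $y_0$ so small that the last two terms add up to at most $c=\frac14\kappa\pi\cot\pi\alpha$. \QED

\end{document}
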